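\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exs}{\mathbb{E}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\GW}{\mathscr{G}}
\newcommand{\KW}{\mathscr{W}}
\newcommand{\ts}{\theta^*}
\newcommand{\en}[1]{\|#1\|_{\El}}
\newcommand{\ltwo}[1]{\|#1\|_2}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\begin{center}
{\bf\LARGE From Kolmogorov to Gauss by the Parallelogram Law:\\[3pt]
Localized Widths at Every Point of an Ellipse}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Wei, Fang and Wainwright bounded the localized Gaussian width of an ellipse from below by a critical dimension defined through Kolmogorov widths. We give a short proof of their theorem, using only the parallelogram law and the symmetry of the Gaussian distribution. The argument treats all points of the ellipse alike, and so removes both the factor and the restriction on the radius that made the original bound degenerate at the boundary. It also shows, with no regularity assumption, that the localized Gaussian width is equivalent to the $\ell_2$-norm of the sequence of localized Kolmogorov widths.
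\end{abstract}

\section{Introduction}

The error of least squares over a convex set is governed by the Gaussian width of a small neighborhood of the true parameter within that set~\cite{Cha14}. For an ellipse, this localized width is well understood at the center, where it is an explicit function of the semi-axes; see Mendelson~\cite{Men03}, and also~\cite{Mou23}. The center is moreover the point at which it is largest~\cite{PN24}. Elsewhere the neighborhood is an intersection of two ellipses with different centers, and the usual calculation no longer applies.

Wei, Fang and Wainwright~\cite{WFW} handled this off-center problem by means of Kolmogorov widths. Their upper bound follows from the Cauchy--Schwarz inequality, and the substance of their work is the lower bound. For points in the inner half of the ellipse, they prove it by inscribing a ball. For the other points, they start from a packing lemma of Wei and Wainwright~\cite{WW}, which supplies a triangular matrix with controlled singular values. They then select sparse perturbations by the probabilistic method, and apply the Sudakov--Fernique inequality twice. We know of no other proof. Recently, Shang~\cite{Sha26} pointed to the complexity of this estimate, and derived pointwise risk bounds by a method that avoids localized widths altogether.

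In this paper, we replace the whole lower bound argument by one observation. Take a chord of the ellipse, and a vector $v$ that is no longer than the chord in the elliptical norm. Then from the midpoint of the chord, \emph{at least one} of the two steps $\pm v/2$ stays in the ellipse. For the Gaussian width, it does not matter which one. The resulting proof is given in full in Section~\ref{SecPfLB}.

The ingredients are classical. The midpoint computation is the one that shows a Hilbert ball to be uniformly convex, a property used by Talagrand~\cite[\S4.1]{Tal14} and van Handel~\cite{vH} to obtain \emph{upper} bounds in chaining. Passing from a set to its difference set is also standard~\cite[Prop.~7.5.2]{Ver18}. What we add is their combination. Uniform convexity alone gives a full ball around the midpoint, but with radius quadratic in the length of the chord. Leaving the sign free makes the radius linear, which is the order required.

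\subsection{A motivating example}

Given $\mu_1\ge\dots\ge\mu_d>0$, write
\[
\en{\theta}^2:=\sum_{j=1}^d\frac{\theta_j^2}{\mu_j},
\qquad
\El:=\{\theta\in\R^d \mid \en{\theta}\le1\}.
\]
(In~\cite{WFW}, some $\mu_j$ may vanish. The corresponding coordinates are then zero, and deleting them does not affect any of the widths below.) Suppose that we estimate $\ts\in\El$ from $y=\ts+\sigma w$, where $w\sim\mathcal N(0,I_d)$, by the Euclidean projection $\widehat\theta$ of $y$ onto $\El$.

For the Sobolev ellipse $\mu_j=j^{-2\alpha}$, simulations in~\cite{WFW} show a fast rate at the vertex $\ts=e_1$. The lower bound of that paper is vacuous there, and its authors suggest that this may be an artifact of the proof. Our result confirms the suggestion.

\subsection{Organization}

Section~\ref{SecBack} recalls the two widths. Section~\ref{SecMain} states the results, and Section~\ref{SecEst} returns to the example. The theorems are proved in Section~\ref{SecProofs}, and the corollaries in the appendices. Numbered results of~\cite{WFW} refer to its March 2018 arXiv version.

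\section{Background}\label{SecBack}

Let $S\subset\R^d$ be nonempty and compact, and let $w\sim\mathcal N(0,I_d)$.

\subsection{Gaussian width}

The Gaussian width of $S$ is $\GW(S):=\Exs\max_{u\in S}\ip{w}{u}$. Since $w$ and $-w$ have the same law, the difference set $S-S:=\{u-u'\mid u,u'\in S\}$ satisfies
\begin{equation}\label{EqSym}
\GW(S-S)=\Exs\max_{u\in S}\ip{w}{u}+\Exs\max_{u'\in S}\ip{-w}{u'}=2\,\GW(S).
\end{equation}

\subsection{Kolmogorov width}

For $k=0,\dots,d$, the Kolmogorov $k$-width of $S$ is
\[
\KW_k(S):=\min_{\Pi}\max_{u\in S}\ltwo{u-\Pi u},
\]
where $\Pi$ ranges over the orthogonal projections of rank $k$. Projecting onto the first $k-1$ coordinates, and noting that $\sum_{j\ge k}u_j^2\le\mu_k\en{u}^2$, gives
\begin{equation}\label{EqKol}
\KW_{k-1}(S)\le\sqrt{\mu_k}\,\max_{u\in S}\en{u}\qquad\text{for }k=1,\dots,d.
\end{equation}

\section{Main results}\label{SecMain}

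\subsection{Localized Gaussian width}

Fix $\ts\in\El$. For $\delta>0$, define
\[
K_\delta:=\{\Delta\in\R^d\mid \en{\ts+\Delta}\le1,\ \ltwo{\Delta}\le\delta\}.
\]
This set is compact and convex, and it contains the origin. The localized Gaussian width is $\GW(K_\delta)$. Following~\cite{WFW}, we fix $\eta\in(0,0.1)$ and define the \emph{critical dimension}
\[
k_*=k_*(\ts,\delta):=\min\Big\{k\in\{1,\dots,d\}\;\Big|\;\KW_k\big(K_{(1-\eta)\delta}\big)\le\tfrac9{10}\delta\Big\}.
\]

\subsection{Upper bound on the localized Gaussian width}

For completeness, we first recall Theorem~1 of~\cite{WFW}. Given an orthogonal projection $\Pi$, let $\Gamma(\Pi)$ be the set of $\gamma\in(0,\infty)^d$ such that $\sum_j(\Delta-\Pi\Delta)_j^2/\gamma_j\le1$ for all $\Delta\in K_\delta$.

\begin{theorem}[\cite{WFW}]\label{ThmUB}
For every $\delta>0$ and every orthogonal projection $\Pi$ of rank $k\ge0$,
\[
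\GW(K_\delta)\le\delta\sqrt k+\inf_{\gamma\in\Gamma(\Pi)}\Big(\sum_{j=1}^d\gamma_j\Big)^{1/2}.
\]
\end{theorem}

\noindent The short proof, which is theirs, is recalled in Section~\ref{SecPfUB}.

\subsection{Lower bound on the localized Gaussian width}

Theorem~2 of~\cite{WFW} asserts that there are universal constants $c_\ell,c>0$ such that
\begin{equation}\label{EqOld}
\GW(K_\delta)\ge c_\ell\,\delta\sqrt{1-\en{\ts}^2}\,\sqrt{k_*}
\quad\text{for }\;0<\delta<\min\Big\{c\,\Phi^{-1}\big((\en{\ts}^{-1}-1)^2\big),\sqrt{\mu_1}\Big\}.
\end{equation}
Here $\Phi$ is an auxiliary function that limits the radius when $\ts$ is near the boundary. We will not need its definition, because we prove the following stronger statement.

\begin{theorem}\label{ThmLB}
Let $\ts$ be any point of $\El$.
\begin{enumerate}
\item[(a)] For all $\delta>0$ and $k\in\{1,\dots,d\}$, we have
$\displaystyle\GW(K_\delta)\ge\sqrt{\frac{k}{8\pi}}\;\KW_{k-1}(K_\delta)$.
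\item[(b)] For all $\delta\in(0,\sqrt{\mu_1}\,]$, we have
$\displaystyle\GW(K_\delta)\ge\frac16\,\delta\sqrt{k_*(\ts,\delta)}$.
\end{enumerate}
\end{theorem}

\noindent The proof is in Section~\ref{SecPfLB}. Since $1-\en{\ts}^2\le1$, part (b) implies the bound~\eqref{EqOld} with $c_\ell=1/6$, for any $c$ and any admissible $\eta$.

\subsection{Some consequences}

The regularity condition of~\cite{WFW} asks that $\inf_{\gamma\in\Gamma(\Pi)}\sum_j\gamma_j\le C\delta^2k_*$ for an optimal projection $\Pi$ of rank $k_*$. Under this condition, the two theorems give the sandwich relation
\begin{equation}\label{EqSandwich}
\tfrac16\,\delta\sqrt{k_*}\;\le\;\GW(K_\delta)\;\le\;(1+\sqrt C)\,\delta\sqrt{k_*}
\qquad\text{for }\delta\in(0,\sqrt{\mu_1}\,].
\end{equation}

Our argument also determines the width when regularity fails. Up to constants, the location $\ts$ enters only through the number
\begin{equation}\label{EqRho}
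\rho:=\max_{\Delta\in K_\delta}\en{\Delta}.
\end{equation}

\begin{corollary}\label{CorSharp}
Let $\ts\in\El$ and $\delta>0$. Set $\lambda_j:=\min\{\delta^2,\rho^2\mu_j\}$ and $\Lambda:=(\sum_{j=1}^d\lambda_j)^{1/2}$. Then
\[
\frac{\Lambda}{\sqrt{8\pi}}\le\GW(K_\delta)\le\sqrt2\,\Lambda,
\qquad\text{and}\qquad
\tfrac14\sqrt{\lambda_k}\le\KW_{k-1}(K_\delta)\le\sqrt{\lambda_k}\quad\text{for }k=1,\dots,d.
\]
In particular, $\GW(K_\delta)^2$ and $\sum_{k=0}^{d-1}\KW_k(K_\delta)^2$ agree up to universal constant factors.
\end{corollary}

\noindent See Appendix~\ref{AppSharp} for the proof. The formula for $\GW(K_\delta)$ extends the centered one~\cite{Men03,Mou23} to every point of the ellipse. Since each Kolmogorov width is at most $\delta$, it shows that an upper bound of the form~\eqref{EqSandwich} holds if and only if $\sum_{k\ge k_*}\KW_k(K_\delta)^2$ is at most a constant multiple of $\delta^2k_*$.

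We also recover the harder half of Corollary~2 of~\cite{WFW}, which concerns metric entropy. Let $M(\epsilon,S)$ be the largest number of points of $S$ whose pairwise Euclidean distances exceed $\epsilon$.

\begin{corollary}\label{CorEnt}
For all $\ts\in\El$ and $\delta\in(0,\sqrt{\mu_1}\,]$, we have $M(\delta/10,K_\delta)\ge2^{k_*}$.
\end{corollary}

\noindent See Appendix~\ref{AppEnt} for the proof.

\section{Consequences for estimation}\label{SecEst}

Let $\mu_j=j^{-2\alpha}$ with $\alpha>1/2$ and $d\ge2$, and let $\ts=e_1$. Constants in this section may depend on $\alpha$.

The constraint $\en{e_1+\Delta}\le1$ reads $\en{\Delta}^2\le-2\Delta_1$, so that $\rho^2\le2\delta$. If $\mu_d\le\delta\le1$, then the vector $-\frac\delta2e_1+\sqrt{\delta\mu_d/2}\,e_d$ lies in $K_\delta$, so that $\rho^2\ge\delta/2$. In Corollary~\ref{CorSharp}, we bound $\Lambda^2$ above by $2\int_0^\infty\min\{\delta^2,\delta t^{-2\alpha}\}\,dt$, and below by its first $\lfloor\delta^{-1/(2\alpha)}\rfloor$ terms. With $\beta:=1-\frac1{4\alpha}$, this yields
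\[
\GW(K_\delta)\le C\delta^\beta\quad\text{for all }\delta>0,
\qquad
\GW(K_\delta)\ge c\,\delta^\beta\quad\text{for }d^{-2\alpha}\le\delta\le1.
\]

Chatterjee~\cite[Thm.~1.1, Cor.~1.2]{Cha14} proved that $f(\delta):=\sigma\GW(K_\delta)-\delta^2/2$ has a unique maximizer $\delta_0$, and that if $\delta_0\ge\sigma$, then $\big|\Exs\ltwo{\widehat\theta-\ts}^2-\delta_0^2\big|$ is at most a universal multiple of $\delta_0^{3/2}\sigma^{1/2}$. Put $\delta_*:=\sigma^{4\alpha/(4\alpha+1)}$, and fix $u_0>0$ with $\kappa:=cu_0^\beta-u_0^2/2>0$. If $d^{-2\alpha}\le u_0\delta_*\le1$, then
\[
f(u_0\delta_*)\ge\kappa\,\delta_*^2,
\qquad\text{whereas}\qquad
f(u\delta_*)\le(Cu^\beta-u^2/2)\,\delta_*^2\quad\text{for all }u\ge0.
\]
Hence $\delta_0/\delta_*$ lies between two positive constants. As $\sigma/\delta_*\to0$ when $\sigma\to0$, we conclude that
\[
\Exs\ltwo{\widehat\theta-e_1}^2\asymp(\sigma^2)^{\frac{4\alpha}{4\alpha+1}}
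\]
for all sufficiently small $\sigma$ and all $d\ge C'\sigma^{-2/(4\alpha+1)}$. This is the rate obtained in~\cite{WFW} for points slightly inside the ellipse, now at the vertex itself. See~\cite{Sha26} for a different route to pointwise rates.

\section{Proofs}\label{SecProofs}

From now on, we write $K$ for $K_\delta$.

\subsection{Proof of Theorem~\ref{ThmUB}}\label{SecPfUB}

For $\gamma\in\Gamma(\Pi)$ and $\Delta\in K$, the Cauchy--Schwarz inequality gives
\[
\ip{w}{\Delta}=\ip{\Pi w}{\Delta}+\ip{w}{\Delta-\Pi\Delta}\le\delta\ltwo{\Pi w}+\Big(\sum_j\gamma_jw_j^2\Big)^{1/2}.
\]
Maximize over $\Delta$, take expectations, and apply Jensen's inequality to both terms.\qed

\subsection{Proof of Theorem~\ref{ThmLB}}\label{SecPfLB}

Choose $x\in K$ with the largest elliptical norm, so that $\en{x}=\rho$.

\begin{lemma}\label{LemMid}
If $\ltwo{v}\le\delta$ and $\en{v}\le\rho$, then at least one of the two points $(x\pm v)/2$ lies in $K$. Consequently, $v/2\in K-K$.
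\end{lemma}

\begin{proof}
Both points have Euclidean norm at most $\delta$. Let $m:=\ts+x/2$. Using the parallelogram law twice, we find that
\[
\en{m+\tfrac v2}^2+\en{m-\tfrac v2}^2
=2\en{m}^2+\tfrac12\en{v}^2
\le2\en{m}^2+\tfrac12\en{x}^2
=\en{\ts+x}^2+\en{\ts}^2\le2.
\]
Thus one of the two terms on the left is at most $1$, which is the first claim. The second follows because $x/2\in K$ by convexity, and $\frac v2=\frac{x+v}2-\frac x2=\frac x2-\frac{x-v}2$.
\end{proof}

\paragraph{Proof of part (a):}
Let $r:=\KW_{k-1}(K)$. We have $r\le\delta$, and $r\le\rho\sqrt{\mu_k}$ by inequality~\eqref{EqKol}. Therefore the vector
\[
v:=\frac r{\sqrt k}\,(\sign w_1,\dots,\sign w_k,0,\dots,0)
\]
satisfies $\ltwo{v}\le r\le\delta$ and $\en{v}\le r/\sqrt{\mu_k}\le\rho$. By Lemma~\ref{LemMid} and equation~\eqref{EqSym},
\[
\GW(K)=\tfrac12\,\GW(K-K)\ge\tfrac14\,\Exs\ip{w}{v}=\frac{r\sqrt k}4\,\Exs|w_1|=r\sqrt{\frac k{8\pi}}.
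\]

\paragraph{Proof of part (b):}
Since $0.9/\sqrt{8\pi}>1/6$, it suffices by part (a) to check that
\begin{equation}\label{EqCrit}
\KW_{k_*-1}(K)>\tfrac9{10}\delta.
\end{equation}
If $k_*\ge2$, this follows from the minimality of $k_*$ and the inclusion $K_{(1-\eta)\delta}\subset K$. If $k_*=1$, note that one of the vertices $\pm\sqrt{\mu_1}\,e_1$ is at distance at least $\sqrt{\mu_1}\ge\delta$ from $\ts$. By convexity, $K$ then contains a vector of length $\delta$, so that $\KW_0(K)=\delta$.\qed

\section{Discussion}

We have shown that the lower bound of~\cite{WFW} comes from a single inclusion. The set $K_\delta$ lies in the centered set $\{v\mid\ltwo{v}\le\delta,\ \en{v}\le\rho\}$, and by Lemma~\ref{LemMid} this centered set lies in $2(K_\delta-K_\delta)$.

Of the noise, the lower bounds use only its symmetry and the value of $\Exs|w_j|$, so they hold for Rademacher widths as well. Of the ellipse, they use more than convexity, and necessarily so. The unit $\ell_1$-ball in $\R^{2k}$ has Gaussian width at most $\sqrt{2\log(4k)}$. Yet its Kolmogorov $k$-width is at least $1/\sqrt2$, as one sees by averaging $\ltwo{e_j-\Pi e_j}^2$ over $j$. Thus Theorem~\ref{ThmLB}(a) fails for general convex bodies.

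\appendix

\section{Proof of Corollary~\ref{CorSharp}}\label{AppSharp}

Since $K\ne\{0\}$, every $\lambda_j$ is positive. For $\Delta\in K$, we have
\[
\sum_j\frac{\Delta_j^2}{\lambda_j}\le\frac{\ltwo{\Delta}^2}{\delta^2}+\frac{\en{\Delta}^2}{\rho^2}\le2.
\]
Theorem~\ref{ThmUB} with $\Pi=0$ and $\gamma=2\lambda$ thus gives $\GW(K)\le\sqrt2\,\Lambda$. The bound $\KW_{k-1}(K)\le\sqrt{\lambda_k}$ follows from inequality~\eqref{EqKol} and $\KW_{k-1}(K)\le\delta$.

For the lower bounds, let $L:=\{v\mid\sum_jv_j^2/\lambda_j\le1\}$. Every $v\in L$ satisfies the hypotheses of Lemma~\ref{LemMid}, so that $L\subset2(K-K)$. The vector with entries $v_j=\lambda_j\sign(w_j)/\Lambda$ belongs to $L$, whence
\[
4\,\GW(K)\ge\Exs\ip{w}{v}=\Lambda\sqrt{2/\pi}.
\]
Finally, let $\Pi$ be an orthogonal projection of rank $k-1$. Its kernel contains a vector $v\in\operatorname{span}\{e_1,\dots,e_k\}$ of length $\sqrt{\lambda_k}$. This vector is in $L$, so $v=2(u-u')$ for some $u,u'\in K$. Hence $\sqrt{\lambda_k}=\ltwo{v-\Pi v}\le4\max_{u\in K}\ltwo{u-\Pi u}$.\qed

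\section{Proof of Corollary~\ref{CorEnt}}\label{AppEnt}

Let $B$ be the centered ball of radius $\frac9{10}\delta$ in the span of $e_1,\dots,e_{k_*}$. By inequalities~\eqref{EqKol} and~\eqref{EqCrit}, Lemma~\ref{LemMid} applies to every $v\in B$. The compact set $H:=\{v\in B\mid(x+v)/2\in K\}$ therefore satisfies $H\cup(-H)=B$, and so has at least half the $k_*$-dimensional volume of $B$.

A maximal $(\delta/5)$-packing of $H$ is also a $(\delta/5)$-cover. Comparing volumes, it has at least $\frac12(9/2)^{k_*}\ge2^{k_*}$ points. Its image under $v\mapsto(x+v)/2$ is a $(\delta/10)$-packing of $K$.\qed

\end{document}
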